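\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathpazo}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\setcover}{\textup{\textsf{SetCover}}\xspace}
\newcommand{\maxcover}{\textup{\textsf{MaxCover}}\xspace}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\Col}{\mathsf{Col}}

\title{On Gap Creation for Parameterized Set Cover:\\ A Reduction without Codes or Threshold Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karthik and Livni-Navon (SOSA'21), extending a reduction of Lin (ICALP'19), showed that any error correcting code can be used to create a gap in $k$-\setcover. A code of block length $\ell$ over $q$ letters turns a universe $\U$ into one of size $\ell\cdot|\U|^{q^k}$. Covers of size $k$ are preserved, and if there were none, then the size of any new cover is bounded below by the collision number of the code. Their proof builds a threshold graph from the code and passes it to Lin's composition lemma.

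We prove this theorem with no code, hash family or threshold graph. For any $h\ge k$, we take as the new universe all maps from the $k$-subsets of $[h]$ to $\U$, and we transform every set separately by one rule. Completeness and soundness each take a few lines, and the gap is $k$ versus more than $h$. Setting $h=q+1$ matches or improves the parameters obtained from every $q$-ary code. The new universe has size $|\U|^{\binom hk}$, and we show that this exponent is optimal for reductions that work set by set.

We also include a direct proof of the companion theorem of Karthik and Livni-Navon for $k$-\maxcover, where the code does have a role.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \setcover problem resists both of the usual responses to NP-hardness. It is NP-hard to approximate substantially better than the greedy algorithm does \cite{F98,DS14}, and it is \textsf{W[2]}-hard when parameterized by the solution size $k$ \cite{DF95}. Chen and Lin \cite{CL19} and Karthik, Laekhanukit and Manurangsi \cite{KLM19} showed that approximation remains hard when fixed parameter running time is allowed. The central step in such a result is to turn an instance with no gap into one with a large gap. Two lines of work on this step are close to ours.

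\medskip\noindent\textbf{Threshold Graph Composition.}
Lin \cite{L19} gave a gap creating reduction from $k$-\setcover to itself. It composes the input with a threshold graph, built from universal sets, by means of Feige's hypercube set system \cite{F98}. Karthik and Livni-Navon \cite{KN21} showed that any error correcting code yields such a graph, and that perfect hash families \cite{AYZ95}, viewed as codes, recover Lin's parameters. Their graphs were later used to prove that constant factor approximation is \textsf{W[2]}-hard \cite{LRSW23}.

\medskip\noindent\textbf{Enumerating Rejected Patterns.}
Recently Lin and Zheng \cite{LZ26} and Guruswami and Ren \cite{GR26} proved \textsf{W[1]}-hardness for factors of order $\log n/\log\log n$. (Both report an independent proof by Karthik, which we have not seen.) These reductions hash the labels to a small alphabet, and create a universe element for each small hashed selection that contains no solution. Lin and Zheng also give a randomized self-reduction with a better dependence on $|\U|$ than that of \cite{L19}. It uses linear hashing and list recoverable codes, and it adds new sets to the collection.

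\medskip
All the reductions in these two lines use a code or a hash family to tell the chosen sets apart. This suggests a question.
\begin{center}
\textit{Does a gap creating self-reduction for $k$-\setcover need to hash at all?}
\end{center}

\subsection{Our Results}

For the main theorem of \cite{KN21}, it does not. Write $\opt(\U,\Sc)$ for the least number of sets in $\Sc$ that cover $\U$.

\begin{theorem}[Gap Creation without Codes; Informal statement of Theorem~\ref{thm:main}]\label{thm:intro}
For all $h\ge k$, there is an explicit map $S\mapsto S'$ from subsets of $\U$ to subsets of a universe $\U'$ of size $|\U|^{\binom hk}$, such that every collection $\Sc$ and its image $\Sc'$ satisfy the following.
\begin{description}
\item[Completeness:] If $k$ sets cover $\U$, then their images cover $\U'$.
\item[Soundness:] If $\opt(\U,\Sc)>k$, then $\opt(\U',\Sc')>h$.
\end{description}
\end{theorem}

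The whole argument is Definition~\ref{def:table} and Lemma~\ref{lem:table}, and it uses no outside result.

\medskip\noindent\textbf{Comparison to \cite{L19} and \cite{KN21}.}
The set cover theorem of \cite{KN21} (their Theorem~1.2, stated formally as their Theorem~5.1) has universe size $\ell\cdot|\U|^{q^k}$, and its gap is the collision number of the code. No $q$-ary code with more than $q$ codewords has collision number above $q+1$, and $\binom{q+1}{k}\le q^k$ for $k\ge2$. So Theorem~\ref{thm:intro} implies their theorem for every code (Theorem~\ref{thm:kn}), and the factor $\ell$ is not needed. It also gives Lin's gap $\sqrt[k]{\log n/\log\log n}$ without a construction of universal sets or perfect hash families (Corollary~\ref{cor:lin}). Among reductions that transform each set separately, the exponent $\binom hk$ is the best possible (Proposition~\ref{prop:tight}).

\medskip\noindent\textbf{Comparison to \cite{LZ26} and \cite{GR26}.}
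Those papers prove much larger inapproximability factors than follow from \cite{KN21} or from this paper, and we do not reprove their results. Our aim is a short proof of the deterministic self-reduction that keeps the collection of sets fixed.

\medskip
The paper \cite{KN21} has a second application of its threshold graphs, to $k$-\maxcover (their Theorems~1.1 and~4.2). We prove it directly in Section~\ref{sec:maxcover}, so that neither application depends on threshold graphs. There our construction is theirs with the intermediate graph removed, and we claim no new idea.

\subsection{Our Techniques}

Suppose that no $k$ of the sets $S_1,\dots,S_h$ cover $\U$. This can be certified by a table that lists, for every $k$-subset $K$ of $[h]$, an element missed by all $S_a$ with $a\in K$. We make these tables the elements of the new universe. Call the entries indexed by the subsets containing $a$ the \emph{row} $a$. In the certificate, $S_a$ avoids row $a$. Accordingly, we say that a set covers a table if it \emph{meets every row}. Then $S_1,\dots,S_h$ all fail to cover their own certificate. On the other hand, any $k$ rows share an entry, so $k$ sets that cover $\U$ cannot each avoid a row.

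The use of functions into $\U$ as new elements, with one uncovered element chosen for each argument, comes from Lin \cite{L19}, who builds on \cite{F98}. Letting a new element describe a failed selection is also the idea behind the acceptance families of \cite{LZ26} and the bad templates of \cite{GR26}. What we change is one quantifier. In \cite{L19,KN21} a set is tested against the one row named by its hash value. Soundness then needs the chosen sets to be sent to different rows, and the threshold graph is there to guarantee this for some hash function. But completeness holds however the rows are assigned. We can therefore test each set against all rows, and no assignment has to be made.

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:tables} gives the construction and its analysis, and Section~\ref{sec:setcover} derives the results on $k$-\setcover. Section~\ref{sec:maxcover} treats $k$-\maxcover, and Section~\ref{sec:open} poses an open problem.

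\section{Preliminaries}\label{sec:prelim}

We write $\binom{[h]}{k}$ for the family of $k$-element subsets of $[h]=\{1,\dots,h\}$. Logarithms are to base $2$.

\subsection{Problems}

\paragraph{$k$-\setcover problem.}
An instance is a nonempty finite universe $\U$ with an indexed collection $\Sc$ of $n$ subsets, given by its incidence matrix. We put $\opt(\U,\Sc)=\infty$ if there is no cover. In the $(k,h)$-\setcover problem of \cite{KN21}, the collection is divided as $\Sc=\Sc_1\cup\dots\cup\Sc_k$. One must distinguish instances having a cover with one set from each $\Sc_i$ from instances with $\opt(\U,\Sc)\ge h$. Our reduction replaces each set by one new set, so the division carries over. Duplicating an element of the universe does not affect which subcollections are covers, so a universe can be padded to any larger size.

\paragraph{$k$-\maxcover problem \cite{CCKLMNT20}.}
An instance $\Gamma$ is a bipartite graph whose sides are partitioned into nonempty parts $V_1,\dots,V_k$ and $W_1,\dots,W_t$. Its size $|\Gamma|$ counts vertices and edges. A \emph{labeling} chooses one vertex in each $V_i$, and it \emph{covers} $W_j$ if the chosen vertices have a common neighbor in $W_j$. The largest fraction of the parts $W_j$ covered by one labeling is $\maxcover(\Gamma)$. The instance has the \emph{pseudo projection property} \cite{KN21} if, for all $i$ and $j$, either each vertex of $V_i$ has exactly one neighbor in $W_j$, or $V_i$ is completely joined to $W_j$.

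\subsection{Error Correcting Codes}

For \setcover, codes are needed only to state the theorem of \cite{KN21}. A code is an injective map $C:\Sigma^r\to\Sigma^\ell$, and we always write $q=|\Sigma|$. It has relative distance $\delta$ if distinct codewords agree in at most $(1-\delta)\ell$ coordinates. A set of codewords \emph{collides} if in every coordinate some two of its members agree. The \emph{collision number} $\Col(C)$ is the least size of a colliding set, or $\infty$ if there is none. The following bounds are from \cite{KN21}.

\begin{prop}\label{prop:col}
We have $\Col(C)\ge\sqrt{2/(1-\delta)}$. If $q^r>q$, then $\Col(C)\le q+1$.
\end{prop}
\begin{proof}
A colliding set of size $s$ has an agreeing pair in each of $\ell$ coordinates, so $\binom s2(1-\delta)\ell\ge\ell$. Any $q+1$ codewords collide, by the pigeonhole principle.
\end{proof}

\section{Construction of Witness Tables}\label{sec:tables}

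Fix integers $h\ge k\ge1$ and a universe $\U$.

\begin{definition}[Witness Tables]\label{def:table}
A \emph{table} is a map $f:\binom{[h]}{k}\to\U$. For $a\in[h]$, \emph{row $a$} of $f$ is the set $\{f(K):a\in K\}$. Let $\U'$ be the set of all tables, and for $S\subseteq\U$ let
\[
S'=\{f\in\U' : S\text{ meets every row of }f\}.
\]
\end{definition}

\begin{lemma}[Gap Property]\label{lem:table}
The following hold for arbitrary, not necessarily distinct, subsets of $\U$.
\begin{description}
\item[Completeness:] If $S_1,\dots,S_k$ cover $\U$, then $S_1',\dots,S_k'$ cover $\U'$.
\item[Soundness:] If no $k$ of $S_1,\dots,S_h$ cover $\U$, then $S_1',\dots,S_h'$ do not cover $\U'$.
\end{description}
\end{lemma}

\begin{proof}\leavevmode
\begin{description}
\item[Completeness:] Suppose a table $f$ lies in no $S_j'$. Then each $S_j$ avoids some row $a_j$ of $f$. Take $K\in\binom{[h]}{k}$ containing $a_1,\dots,a_k$. The element $f(K)$ is in all of these rows, so it lies in no $S_j$, a contradiction.
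\item[Soundness:] For each $K\in\binom{[h]}{k}$ choose $f(K)\in\U\setminus\bigcup_{a\in K}S_a$. Then each $S_a$ avoids row $a$ of $f$, so $f$ lies in no $S_a'$.\qedhere
\end{description}
\end{proof}

\section{Inapproximability of Parameterized Set Cover}\label{sec:setcover}

\begin{theorem}\label{thm:main}
Let $h\ge k\ge1$. Given an instance $(\U,\Sc)$ with $n$ sets, one can compute in time $O\big(nk\binom hk|\U|^{\binom hk}\big)$ an instance $(\U',\Sc')$, where $\Sc'=(S')_{S\in\Sc}$, with the following properties.
\begin{description}
\item[Size:] $|\Sc'|=n$ and $|\U'|=|\U|^{\binom hk}$.
\item[Completeness:] If $S_1,\dots,S_k\in\Sc$ cover $\U$, then $S_1',\dots,S_k'$ cover $\U'$.
\item[Soundness:] If $\opt(\U,\Sc)>k$, then $\opt(\U',\Sc')>h$.
\end{description}
\end{theorem}
\begin{proof}
Use Definition~\ref{def:table}. To test whether $f\in S'$, read each of the $\binom hk$ entries of $f$ once for each of its $k$ rows. Completeness and soundness are Lemma~\ref{lem:table}, since a nonempty subcollection of at most $h$ sets can be listed, with repetitions, as $S_1,\dots,S_h$.
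\end{proof}

The theorem of Karthik and Livni-Navon follows by choosing $h$. They state the running time as $\mathrm{poly}(n)$, which presupposes that the output has polynomial size. The form below covers that case and all others.

\begin{theorem}[{\cite[Theorem~5.1]{KN21}}]\label{thm:kn}
Let $C:\Sigma^r\to\Sigma^\ell$ be a code of relative distance $\delta$ with $q^r\ge n$. There is an algorithm, running in time polynomial in the size of its output, that maps an instance $(\U,\Sc=\Sc_1\cup\dots\cup\Sc_k)$ with $n$ sets to an instance $(\U',\Sc'=\Sc_1'\cup\dots\cup\Sc_k')$ with the following properties.
\begin{description}
\item[Size:] $|\Sc'|=n$ and $|\U'|=\ell\cdot|\U|^{q^k}$.
\item[Completeness:] If $\U$ has a cover with one set from each $\Sc_i$, then $\U'$ has a cover with one set from each $\Sc_i'$.
\item[Soundness:] If $\opt(\U,\Sc)>k$, then $\U'$ has no cover by at most $\Col(C)$ sets of $\Sc'$. In particular, it has none by at most $\sqrt{2/(1-\delta)}$ sets.
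\end{description}
\end{theorem}
\begin{proof}
The cases $k=1$ and $|\U|=1$ are trivial: take any $\U'$ of the stated size, and let $S'=\U'$ if $S=\U$ and $S'=\emptyset$ otherwise. In all other cases apply Theorem~\ref{thm:main} with $h=\max\{k,q+1\}$. Either $\binom hk=1$ or $\binom hk=\binom{q+1}{k}\le(q+1)q^{k-1}/2\le q^k$, so we can pad the universe to the stated size. The time is polynomial because $\binom hk\le\log|\U'|$.

If $\opt(\U,\Sc)>k$, then no $q+1$ or fewer sets cover $\U'$. When $q^r>q$, this gives soundness by Proposition~\ref{prop:col}. When $q^r\le q$, we have $n\le q$, so $\U'$ has no cover at all.
\end{proof}

A different choice of $h$ gives the gap of \cite{L19} and \cite[Corollary~5.3]{KN21}. In those papers the starting universe has size $O_k(\log n)$, which is at most $\log^2n$ for large $n$.

\begin{cor}\label{cor:lin}
Let $k\ge2$, $n\ge16$ and $|\U|\le\log^2n$. In time polynomial in $n$ and $k$, one can compute an instance with $|\Sc'|=|\U'|=n$ that has the completeness property of Theorem~\ref{thm:main} and, whenever $\opt(\U,\Sc)>k$, satisfies
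\[
\opt(\U',\Sc')>\sqrt[k]{\frac{k!}{2}\cdot\frac{\log n}{\log\log n}}\ \ge\ \sqrt[k]{\frac{\log n}{\log\log n}}.
\]
\end{cor}
\begin{proof}
Let $x$ be the middle expression, and apply Theorem~\ref{thm:main} with $h=\max\{k,\lfloor x\rfloor\}$. If $h=k$, the new universe has size $|\U|\le n$. Otherwise $\binom hk\le x^k/k!=\log n/(2\log\log n)$, and again $|\U|^{\binom hk}\le n$. Pad it to size $n$. An integer greater than $h$ is greater than $x$.
\end{proof}

Nothing above depends on the next proposition. It shows that, for fixed $k$ and $h$, our universe is within a constant factor of the smallest possible for a map of this kind. The proof is a fooling set argument, as in communication complexity.

\begin{prop}[Tightness]\label{prop:tight}
Let $h\ge k\ge2$ and $m=\binom hk$. If a map $S\mapsto S^*$ from subsets of $\U$ to subsets of $\U^*$ has both properties in Lemma~\ref{lem:table}, then $|\U^*|\ge\lfloor|\U|/m\rfloor^m$.
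\end{prop}
\begin{proof}
Fix disjoint blocks $\U_K\subseteq\U$ of size $\lfloor|\U|/m\rfloor$, one for each $K\in\binom{[h]}k$, and consider the tables $f$ with $f(K)\in\U_K$ for all $K$. Let $S_a^f$ be the complement of row $a$ of $f$. The sets $S_a^f$ with $a\in K$ all miss $f(K)$. By soundness, some $w_f\in\U^*$ is missed by the images of $S_1^f,\dots,S_h^f$. It suffices to show that $w_f$ determines $f$.

Suppose $w_f=w_g$, and fix any $K$ and any $a\in K$. The images of the $k$ sets $S_a^g$ and $S_b^f$, for $b\in K\setminus\{a\}$, miss $w_f$. By completeness, some $u\in\U$ lies in row $a$ of $g$ and in row $b$ of $f$ for all $b\in K\setminus\{a\}$. If $\U_L$ is the block containing $u$, then $L\supseteq K$, so $L=K$. Since $k\ge2$, this gives $g(K)=u=f(K)$.
\end{proof}

\section{$k$-\maxcover: Gap Creation without Threshold Graphs}\label{sec:maxcover}

The following theorem can also be obtained from the protocols of \cite{KLM19}, as \cite{KN21} point out. We assume that the codewords are available for lookup.

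\begin{theorem}[{\cite[Theorem~4.2]{KN21}}]\label{thm:maxcover}
Let $\Gamma_0$ be a $k$-\maxcover instance with the pseudo projection property, left side $V$, and right parts $W_1,\dots,W_t$. Let $C:\Sigma^r\to\Sigma^\ell$ have relative distance $\delta$, with $q^r\ge|W_j|$ for all $j$. In time $O(|\Gamma_0|\ell q^t)$ one can compute an instance $\Gamma$ with the same left parts and with $\ell$ right parts of size $q^t$, hence at most $|V|\ell q^t$ edges, such that the following hold.
\begin{description}
\item[Completeness:] If $\maxcover(\Gamma_0)=1$, then $\maxcover(\Gamma)=1$.
\item[Soundness:] If $\maxcover(\Gamma_0)<1$, then $\maxcover(\Gamma)\le1-\delta$.
\end{description}
\end{theorem}
\begin{proof}
Give the vertices $w$ of each $W_j$ distinct codewords $c(w)$. Let $A_1,\dots,A_\ell$ be copies of $\Sigma^t$. Join $v\in V$ to $x\in A_p$ if, for every $j\in[t]$, some neighbor $w\in W_j$ of $v$ has $c(w)_p=x_j$. One pass over $\Gamma_0$ finds all neighbors of a given $x$.
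\begin{description}
\item[Completeness:] A labeling with common neighbors $w_1\in W_1,\dots,w_t\in W_t$ has the common neighbor $(c(w_1)_p,\dots,c(w_t)_p)$ in each $A_p$.
\item[Soundness:] Any labeling fails to cover some $W_j$. By pseudo projection, two of its vertices then have unique neighbors $w\ne w'$ in $W_j$. A common neighbor $x\in A_p$ forces $c(w)_p=x_j=c(w')_p$, which holds for at most $(1-\delta)\ell$ values of $p$.\qedhere
\end{description}
\end{proof}

\begin{remark}
Here a code is implicit in any construction that treats each labeling as this one does. Let $V_1$ and $V_2$ be copies of a set $W$. Suppose that every labeling $(w,w)$ covers all of $A_1,\dots,A_\ell$, while every labeling $(w,w')$ with $w\ne w'$ covers at most a $1-\delta$ fraction of them. Let $c(w)_p\in A_p$ be a common neighbor of the two copies of $w$. If $c(w)_p=c(w')_p$, then $(w,w')$ covers $A_p$. So the words $c(w)$ have pairwise relative distance at least $\delta$.
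\end{remark}

\section{Open Problem}\label{sec:open}

By Proposition~\ref{prop:tight}, a self-reduction with a smaller exponent than $\binom hk$ must do more than apply one fixed map to each set. The self-reduction of \cite{LZ26} does more: it hashes, and it adds auxiliary sets. We do not know whether the auxiliary sets alone would be enough.
\begin{center}
\textit{Can the near-logarithmic hardness of $k$-\setcover be derived\\ from a self-reduction that uses no codes and no hashing?}
\end{center}

\end{document}
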